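\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\U{\mathcal{U}}
\def\W{\mathcal{W}}
\def\one{\mathbf{1}}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title{Divergence of hyperbolic principal values on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the truncations of a nonzero smooth homogeneous bi-parameter singular integral to the regions $|y_1||y_2|^a>1/t$ can diverge almost everywhere on a continuous function, with $t\to\infty$ and $a\to a_0$. The same holds for hyperbolic Riesz means of every order, and for a singular integral that is compact on all weighted $L^p$ spaces. It suffices that $|a-a_0|\log t$ be allowed to grow, however slowly. For smooth means this threshold cannot be lowered without solving the maximal hyperbolic cross problem. For a fixed exponent, we prove that the tensor square of the truncations diverges, and hence that they obey no Cotlar inequality.
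\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and the main theorems}
A $T1$ theorem constructs a singular integral operator as a weak limit. One then wants to recover the operator pointwise, as a limit of absolutely convergent integrals. In one parameter the tool for this is Cotlar's inequality, which dominates the truncated integrals by maximal functions of $f$ and $Tf$.

On $\R^{n_1}\times\R^{n_2}$, boundedness is governed by the work of Fefferman and Stein \cite{FS} and by Journ\'e's $T1$ theorem \cite{Jou}. Compact versions of that theorem are due to Cao, Yabuta and Yang \cite{CYY} and to Stockdale and Waters \cite{SWa}. The pointwise theory in \cite{FS,Jou} concerns the rectangular truncations $|y_1|>\varepsilon_1$, $|y_2|>\varepsilon_2$. There is a second natural way to remove the singularity, which is to follow the size of the kernel. Let
\begin{equation}\label{eq:K}
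K(y)=\frac{\Omega(y_1/|y_1|,\,y_2/|y_2|)}{|y_1|^{n_1}|y_2|^{n_2}},
\end{equation}
where $\Omega\not\equiv0$ is smooth and has mean zero in each variable. The double Hilbert transform is the simplest example. For $a>0$ and $t\ge2$, put
\begin{equation}\label{eq:trunc}
T_{a,t}f(x)=\int_{\substack{|y_1|,\,|y_2|\le1\\ |y_1||y_2|^a>1/t}}K(y)f(x-y)\,dy.
\end{equation}
The choice $a=n_2/n_1$ cuts along the level sets of $|y_1|^{-n_1}|y_2|^{-n_2}$. The counterparts of \eqref{eq:trunc} on the Fourier side are the hyperbolic means
\begin{equation}\label{eq:means}
\widehat{T_{a,t}f}(\xi)=\sigma\big(|\xi_1||\xi_2|^a/t\big)\widehat f(\xi),
\end{equation}
where $\sigma$ is bounded and Borel, $\sigma(0+)=1$ and $\sigma(\infty)=0$. They include the partial sums over hyperbolic crosses and the hyperbolic Riesz means of \cite{Car,ElK}.

The pointwise convergence of these means was raised in \cite{Car,DT}. Seeger and Wright \cite[Section 5]{SW} ask whether, for $a=1$ and smooth $\sigma$, the associated lacunary maximal operator is bounded on some $L^p(\R^2)$. Honz\'ik's theorem \cite{Hon} bounds the maximum of $N$ such multipliers by $C\log N$. Saari and Thiele \cite{ST} obtained bounds under Lipschitz conditions on the linearizing function. Counterexamples are known for generic multipliers \cite{CGHS}, and for sectors, which correspond to $a<0$ \cite{Kar}. We know of no earlier counterexample involving hyperbolic regions with positive exponents.

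Fix $a_0>0$ and an arbitrary function $\omega:[2,\infty)\to(0,\infty)$ with $\omega(t)\to\infty$. Our main result applies to both \eqref{eq:trunc} and \eqref{eq:means}.

\begin{theorem}\label{thm:main}
Let $\{T_{a,t}\}$ be an admissible family (cf. Definition \ref{def:adm}), and let $\chi$ be a Schwartz function. There exist a bounded continuous function $g$ and a sequence $(a_i,t_i)$ with
\[
t_i\to\infty\quad\text{and}\quad |a_i-a_0|\le\frac{\omega(t_i)}{\log t_i},
\]
such that $f=\chi g$ satisfies
\[
\limsup_{i\to\infty}|T_{a_i,t_i}f(x)|=\infty\quad\text{for almost every $x$ with }\chi(x)\ne0.
\]
Moreover, for every large $N$ there are at most $4^N$ such pairs $(a,t)$ for which $\max|T_{a,t}\,\cdot\,|$ has norm $\gtrsim\sqrt N$ on $L^p$, $1\le p\le\infty$.
\end{theorem}

Thus $f$ can be taken continuous with compact support, with divergence almost everywhere on a ball. It can also be taken continuous and in every $L^p$, with divergence almost everywhere on the whole space. The next result concerns a single exponent.

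\begin{theorem}\label{thm:tensor}
Let $\{T_{a,t}\}$ be admissible, and let $\chi$ be a Schwartz function on $(\R^{n_1}\times\R^{n_2})^2$. There exist a bounded continuous function $g$ and a sequence $(t_i,t_i')$ with $t_i,t_i'\to\infty$ and $\omega(t_i)^{-1}\le t_i'/t_i\le\omega(t_i)$, such that $f=\chi g$ satisfies
\[
\limsup_{i\to\infty}\big|(T_{a_0,t_i}\otimes T_{a_0,t_i'})f\big|=\infty\quad\text{almost everywhere on }\{\chi\ne0\}.
\]
\end{theorem}

Let $M_s$ be the strong maximal operator, and let $H_1,H_2$ be the Hilbert transforms in the two variables of $\R^2$. Iterating Cotlar's inequality shows that the rectangular truncations of $H_1H_2f$ are dominated by a multiple of $M_s^2(|f|+|H_1f|+|H_2f|+|H_1H_2f|)$. For hyperbolic truncations no inequality of this kind is possible, even if square functions are allowed on the right.

\begin{corollary}\label{cor:cotlar}
Let $\{T_{a,t}\}$ be admissible. There are no integer $k$, separable Hilbert space $\mathcal H$ and bounded linear operator $V:L^2\to L^2(\mathcal H)$ such that
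\begin{equation}\label{eq:cotlar}
|T_{a_0,t}f|\le M_s^k(|Vf|_{\mathcal H})\quad\text{a.e., for all }f\in L^2\text{ and }t\ge2.
\end{equation}
\end{corollary}

Compactness does not restore convergence.

\begin{corollary}\label{cor:compact}
There are a kernel $\widetilde K$ satisfying the standard product size and smoothness estimates and a function $\chi_0\in C_c^\infty$ with the following properties.
\begin{enumerate}
\item The operator $f\mapsto\chi_0\,\widetilde K*(\chi_0f)$ is compact on $L^p(w)$ for all $p\in(1,\infty)$ and $w\in A_p(\R^{n_1}\times\R^{n_2})$.
\item For some $f\in C_c$, its truncations to the regions in \eqref{eq:trunc} are unbounded almost everywhere on a ball, along a sequence $(a_i,t_i)$ as in Theorem \ref{thm:main}.
\end{enumerate}
\end{corollary}

We do not settle the problem of Seeger and Wright, in which there is one exponent and one dilation parameter. The following proposition shows that Theorem \ref{thm:main} reaches the edge of that problem: if $\omega$ is bounded, varying the exponent changes nothing in $L^2$.

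\begin{proposition}\label{prop:sharp}
Let $T_{a,t}$ be given by \eqref{eq:means} with $\sigma\in C_c^\infty(\R)$, and let $C_1>0$. There is $t_0$ such that
\[
\Big\|\sup_{t\ge t_0}\ \sup_{|a-a_0|\le C_1/\log t}|T_{a,t}f-T_{a_0,t}f|\Big\|_{L^2}\lesssim\|f\|_{L^2}
\]
whenever $\widehat f$ is supported in $\{|\xi_1|\ge1,\ |\xi_2|\ge1\}$.
\end{proposition}

Let us describe what is new in the proof. The divergent rearrangements of the Haar series due to Olevskii and Ul'yanov (see \cite{KS}) rest on a binary search, as does Karagulyan's trigonometric version \cite{Kar}. There, each term reads the signs of the earlier terms and places itself accordingly in the order of summation. When $a>0$ this cannot be done. A term that can read the sign of another has higher frequency in both variables, so it enters every hyperbolic cross later.

We use instead two binary searches, one in each variable, which run through the terms in opposite orders. Each term is governed by two random signs. The terms on one side of it see only the first sign, and those on the other side see only the second. One search fixes $t$ and the other fixes $a$. The scales are tuned so that a term lies inside the selected cross exactly when both of its signs take prescribed values, and this event is correlated with the term.

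Two other ingredients are borrowed. The Riesz product over a hyperbolic layer goes back to Temlyakov \cite{Tem}. The passage from independent variables to rapidly increasing frequencies is the device used by Bourgain \cite{Bou}.

\subsection{Admissible families}
Write $I_0=[a_0/2,2a_0]$ and
\[
\lambda=\lambda(\xi,a,t)=|\xi_1||\xi_2|^a/t.
\]

\begin{definition}\label{def:adm}
A family $\{T_{a,t}:a\in I_0,\ t\ge2\}$ of Fourier multipliers on $\R^{n_1}\times\R^{n_2}$ is \emph{admissible} if its symbols $m_{a,t}$ are uniformly bounded and the following holds. There is a function $m\not\equiv0$, continuous for $\xi_1\ne0\ne\xi_2$ and homogeneous of degree zero in each of $\xi_1$ and $\xi_2$, such that along every sequence $(\xi,a,t)$ with $|\xi_1|,|\xi_2|\to\infty$,
\begin{enumerate}
\item[(A1)] $m_{a,t}(\xi)-m(\xi)\to0$ if $\lambda\to0$;
\item[(A2)] $m_{a,t}(\xi)\to0$ if $\lambda\to\infty$.
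\end{enumerate}
\end{definition}

The means \eqref{eq:means} are admissible, with $m\equiv1$. For \eqref{eq:trunc}, see Lemma \ref{lem:adm}.

The paper is organized as follows. Section \ref{sec:pre} fixes notation and verifies admissibility. Section \ref{sec:red} reduces the theorems and corollaries to the construction of one finite block. Section \ref{sec:aux} builds a model on a torus and transfers it to Euclidean space. In Section \ref{sec:main} we choose the frequencies and prove Proposition \ref{prop:sharp}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
\begin{itemize}
\item We normalize $\widehat f$ so that $f(x)=\int\widehat f(\xi)e^{ix\cdot\xi}\,d\xi$. Convolution with $k$ has the symbol $\int k(y)e^{-iy\cdot\xi}\,dy$.
\item An exponential polynomial is a finite sum $g=\sum_\zeta g_\zeta e^{i\zeta\cdot x}$. We write $\|g\|_A=\sum|g_\zeta|$.
\item The multiplier with symbol $\mu$ is denoted by $T_\mu$. For a Schwartz function $\chi$ and a constant $c$,
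\begin{equation}\label{eq:basic}
\big\|T_\mu(\chi e^{i\zeta\cdot x})-c\,\chi e^{i\zeta\cdot x}\big\|_{L^\infty}\le\int|\mu(\zeta+\eta)-c|\,|\widehat\chi(\eta)|\,d\eta.
\end{equation}
\end{itemize}

\subsection{Two trees}
Fix $N\ge1$. For $1\le b\le N$, let $\U_b$ be the set of sign sequences $u=(u_1,\dots,u_{b-1})$, and let $\W_b$ be the set of sign sequences $w=(w_{b+1},\dots,w_N)$. Put $\U=\bigcup_b\U_b$ and $\W=\bigcup_b\W_b$.

The \emph{ancestors} of $u\in\U_b$ are its initial segments in $\U_j$, $j<b$. The ancestors of $w\in\W_b$ are its final segments in $\W_j$, $j>b$. Thus the tree $\U$ grows as $b$ increases, and $\W$ grows as $b$ decreases.

A \emph{leaf} is a pair $\ell=(\varepsilon,\delta)\in\{\pm1\}^N\times\{\pm1\}^N$. It determines the nodes
\[
\varepsilon_{<b}=(\varepsilon_1,\dots,\varepsilon_{b-1})\in\U_b,\qquad\delta_{>b}=(\delta_{b+1},\dots,\delta_N)\in\W_b.
\]

\subsection{A technical lemma}

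\begin{lemma}\label{lem:adm}
The family \eqref{eq:trunc} is admissible. It remains so, with the same $m$, if $K$ is multiplied by $\psi(|y_1|/r)\psi(|y_2|/r)$. Here $0<r\le1$, and $\psi$ is smooth and decreasing, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.
\end{lemma}

\begin{proof}
Expand $\Omega=\sum_\iota Y_\iota\otimes Y_\iota'$ in mutually orthogonal products of spherical harmonics of positive degree. On $S^0$ the only such harmonic is the sign. Since $\Omega$ is smooth,
\begin{equation}\label{eq:expand}
\sum_\iota\|Y_\iota\|_{C^1}\|Y'_\iota\|_{C^1}<\infty.
\end{equation}
Consider one term $Y\otimes Y'$, normalized so that $\|Y\|_\infty=\|Y'\|_\infty=1$. Put
\[
P(\rho)=\int_{S^{n_1-1}}Y(\theta)e^{-i\rho\,\theta\cdot\xi_1/|\xi_1|}\,d\theta,
\]
and define $Q(s)$ in the same way from $Y'$ and $\xi_2$. Then
\begin{equation}\label{eq:PQ}
|P(\rho)|\lesssim\min(\rho,1),\qquad\Big|\int_{\rho_1}^{\rho_2}P(\rho)\frac{d\rho}{\rho}\Big|\lesssim\min(1,\rho_1^{-1/2})\quad(0\le\rho_1<\rho_2),
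\end{equation}
and likewise for $Q$. The first bound uses $\int Y=0$. For $\rho_1\ge1$, the second follows by integrating over the sphere the inequality
\[
\Big|\int_{\rho_1}^{\rho_2}e^{-i\rho z}\frac{d\rho}{\rho}\Big|\lesssim(\rho_1|z|)^{-1/2}.
\]
For $\rho_1<1$, use the first bound on $(\rho_1,1)$.

The contribution of our term to $m_{a,t}(\xi)$ is the integral of $P(\rho)Q(s)\,d\rho\,ds/(\rho s)$ over the part of the box $(0,|\xi_1|]\times(0,|\xi_2|]$ where $\rho s^a>\lambda$. Let $\rho_0=\lambda^{1/2}$ and $s_0=\lambda^{1/(2a)}$, so that $\rho_0s_0^a=\lambda$.

Suppose that $\lambda\ge1$. Split the region into the three parts
\[
\{s\le s_0\},\qquad\{\rho\le\rho_0\},\qquad\{\rho>\rho_0,\ s>s_0\}.
\]
In the first part $\rho>\rho_0$, and we integrate in $\rho$ first. In the second part $s>s_0$, and we integrate in $s$ first. The third part is a rectangle. By \eqref{eq:PQ}, the integral is
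\[
\lesssim\rho_0^{-1/2}(1+\log s_0)+s_0^{-1/2}(1+\log\rho_0)+(\rho_0s_0)^{-1/2}.
\]
This is bounded, and it tends to zero as $\lambda\to\infty$, uniformly in $a\in I_0$.

Suppose that $\lambda\le1$. We estimate the integral over the rest of the box, where $\rho s^a\le\lambda$. On the part $s\le s_0$, integrating in $\rho$ first gives $O(s_0)$. On the part $s>s_0$ we have $\rho<\rho_0$, and integrating in $s$ first gives $O(\rho_0)$.

The integral over the whole box is bounded. It differs from
\[
\int_0^\infty P(\rho)\frac{d\rho}{\rho}\int_0^\infty Q(s)\frac{ds}{s}
\]
by $O(|\xi_1|^{-1/2}+|\xi_2|^{-1/2})$. This product is a nonzero multiple of $Y(\xi_1/|\xi_1|)Y'(\xi_2/|\xi_2|)$; see \cite[Chapter III, \S3]{Ste}. Summing by \eqref{eq:expand}, we obtain (A1) and (A2). The limit $m$ is nonzero by orthogonality.

The same proof works uniformly if the conditions $|y_i|\le1$ are replaced by $|y_i|\le r_i$ with $r_i\in[r/2,r]$. The smooth cutoff is an average of such sharp cutoffs.
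\end{proof}

\section{Reductions of the proof}\label{sec:red}

We treat two settings together.
\begin{itemize}
\item In setting (V), the parameters are the pairs $\gamma=(a,t)$ with $a\in I_0$ and $|a-a_0|\le\omega(t)/\log t$, and $T_\gamma=T_{a,t}$. The space has two factors.
\item In setting (P), the parameters are the pairs $\gamma=(t,t')$ with $\omega(t)^{-1}\le t'/t\le\omega(t)$, and $T_\gamma=T_{a_0,t}\otimes T_{a_0,t'}$. The space has four factors.
\end{itemize}
Everything follows from the next proposition.

\begin{proposition}\label{prop:block}
In either setting there is $c>0$, depending only on $m$, with the following property. Given $N\ge1$, a Schwartz function $\chi$ and a ball $B$, there is $C<\infty$ such that for every $R$ one can find an exponential polynomial $g$ and a set $\Gamma$ of at most $4^N$ parameters satisfying:
\begin{enumerate}
\item[(i)] $\|g\|_{L^\infty}\le3$ and $\|g\|_A\le C$;
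\item[(ii)] every frequency of $g$ has modulus at least $R$ in each factor, and all the numbers $t,t'$ occurring in $\Gamma$ are at least $R$;
\item[(iii)] outside a subset of $B$ of measure at most $402|B|/N$,
\[
\max_{\gamma\in\Gamma}|T_\gamma(\chi g)|\ge c\sqrt N\,|\chi|-1\quad\text{on }B.
\]
\end{enumerate}
\end{proposition}

We assume this for now and deduce the results of the introduction.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:tensor}]
We choose blocks $(g_\nu,\Gamma_\nu)$ inductively. Let $B_\nu$ be the ball of radius $\nu$ about the origin. By \eqref{eq:basic} and the uniform bound on the symbols,
\[
C_\nu:=\sum_{j<\nu}\sup_\gamma\|T_\gamma(\chi g_j)\|_{L^\infty}<\infty.
\]
Choose $N_\nu$ so that
\begin{equation}\label{eq:Nnu}
N_\nu\ge2^\nu|B_\nu|\quad\text{and}\quad c\,4^{-\nu}\sqrt{N_\nu}\ge\nu(1+C_\nu).
\end{equation}
Apply Proposition \ref{prop:block} with $N_\nu$, $B_\nu$ and a large $R\ge\nu$.

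By (A2), the symbol of each fixed $T_\gamma$ tends to zero when the frequency tends to infinity in every factor. The constant in (i) does not depend on $R$. So, by (ii) and \eqref{eq:basic}, we can take $R$ so large that
\begin{equation}\label{eq:later}
\|T_\gamma(\chi g_\nu)\|_{L^\infty}\le1\quad\text{for all }\gamma\in\Gamma_1\cup\dots\cup\Gamma_{\nu-1}.
\end{equation}

Let $g=\sum_\nu2^{-\nu}g_\nu$ and $f=\chi g$. The series for $g$ converges uniformly, and that for $f$ converges in $L^2$. By (iii), \eqref{eq:Nnu} and \eqref{eq:later},
\[
\max_{\gamma\in\Gamma_\nu}|T_\gamma f|\ge\nu(1+C_\nu)|\chi|-C_\nu-2
\]
on $B_\nu$, outside a set of measure at most $402\cdot2^{-\nu}$. By the Borel--Cantelli lemma, the left side tends to infinity almost everywhere on $\{\chi\ne0\}$. Listing $\Gamma_1,\Gamma_2,\dots$ in order gives the required sequence.

The last assertion of Theorem \ref{thm:main} follows from a single block, with $\chi=1$ on $B$ and $N\ge804$.
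\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cotlar}]
Suppose that \eqref{eq:cotlar} holds, and write $T_t=T_{a_0,t}$ and $\mathcal M=M_s^k$. Let $F$ be an $\mathcal H$-valued $L^2$ function. Applying \eqref{eq:cotlar} to $\langle F,h\rangle$, for a countable dense set of unit vectors $h$, gives
\[
|T_tF|_{\mathcal H}\le\mathcal M(|VF|_{\mathcal H\otimes\mathcal H}).
\]
Now let $f=f(x,x')$ be in $L^2$, and let superscripts indicate the variable in which an operator acts. Operators acting linearly in different variables commute, so
\[
|T_t^xT_{t'}^{x'}f|\le\mathcal M^x\big(|T_{t'}^{x'}V^xf|_{\mathcal H}\big)\le\mathcal M^x\mathcal M^{x'}\big(|V^{x'}V^xf|_{\mathcal H\otimes\mathcal H}\big).
\]
The right side lies in $L^2$ and does not depend on $(t,t')$. This contradicts Theorem \ref{thm:tensor}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compact}]
With $K$ as in \eqref{eq:K} and $\psi$ as in Lemma \ref{lem:adm}, we take
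\[
\widetilde K=\sum_{\nu\ge1}2^{-\nu}K_\nu,\qquad K_\nu(y)=K(y)\prod_{i=1}^2\big[\psi(|y_i|/r_\nu)-\psi(|y_i|/r'_\nu)\big],
\]
where $0<r_\nu'<r_\nu/2$ and $r_\nu\le1$ are chosen below. Fix $\chi\in C_c^\infty$ equal to $1$ on a ball, and $\chi_0\in C_c^\infty$ equal to $1$ on the support of $\chi$.

By \eqref{eq:expand}, $K_\nu$ is a sum of tensor products of one-parameter Calder\'on--Zygmund kernels with mean zero on spheres. Their constants are summable, uniformly in $\nu$. A product $A_p$ weight is uniformly $A_p$ in each variable. Hence the operators $f\mapsto K_\nu*f$ are uniformly bounded on $L^p(w)$, and $\widetilde K$ satisfies the product kernel estimates. Each operator $f\mapsto\chi_0K_\nu*(\chi_0f)$ has a smooth compactly supported kernel, so it is compact on $L^p(w)$. This proves (1).

For (2), repeat the induction in the proof of Theorem \ref{thm:main}, making three choices at stage $\nu$.
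\begin{itemize}
\item Choose $r_\nu$ so small that $\{|y_1|,|y_2|\le r_\nu\}$ misses the regions of integration belonging to $\Gamma_1,\dots,\Gamma_{\nu-1}$.
\item Choose $(g_\nu,\Gamma_\nu)$ for the family $T^{(\nu)}_\gamma$ with kernel $K(y)\psi(|y_1|/r_\nu)\psi(|y_2|/r_\nu)$, which is admissible by Lemma \ref{lem:adm}. In \eqref{eq:Nnu}, compute $C_\nu$ with this family and add $3\|\chi\|_\infty\sum_{j<\nu}\|K_j\|_{L^1}$ to it. Require \eqref{eq:later} for $T_\gamma^{(j)}$, whenever $j<\nu$ and $\gamma\in\Gamma_j$.
\item Choose $r_\nu'$ so small that $|y_1|,|y_2|>r_\nu'$ on the regions belonging to $\Gamma_\nu$.
\end{itemize}
For $\gamma\in\Gamma_\nu$, the truncation of convolution with $\widetilde K$ is $2^{-\nu}T_\gamma^{(\nu)}$ plus the truncations of $2^{-j}K_j$ with $j<\nu$. The latter contribute at most the constant just added to $C_\nu$. The extra factor $2^{-\nu}$ is absorbed by \eqref{eq:Nnu}, and the proof ends as before.
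\end{proof}

\section{Auxiliary results}\label{sec:aux}

Fix $N$ and two complex numbers $c_+,c_-$ with $c_*:=|c_+|+|c_-|>0$. Choose $\alpha\in\R$ so that
\[
|c_+e^{i\alpha}+c_-e^{-i\alpha}|=c_*.
\]
A \emph{selection rule} assigns a number $I_\ell(u,w)\in\{0,1\}$ to each leaf $\ell=(\varepsilon,\delta)$, each $b$ and each $(u,w)\in\U_b\times\W_b$, in such a way that
\begin{equation}\label{eq:rule}
I_\ell(\varepsilon_{<b},\delta_{>b})=1\iff\varepsilon_b=1\text{ and }\delta_b=-1.
\end{equation}
The other values of $I_\ell$ are unrestricted.

\subsection{The model on a torus}
Let $\theta_u$ ($u\in\U$) and $\varphi_w$ ($w\in\W$) be independent and uniformly distributed on $\R/2\pi\mathbb Z$. They define a random leaf $(\varepsilon,\delta)$ by
\begin{align*}
\Theta_b&=\theta_{\varepsilon_{<b}},&\varepsilon_b&=\sgn\sin(\Theta_b-\alpha),&b&=1,2,\dots,N,\\
\Phi_b&=\varphi_{\delta_{>b}},&\delta_b&=\sgn\cos\Phi_b,&b&=N,N-1,\dots,1.
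\end{align*}
At each step we read a variable that has not been read before. Hence the $2N$ variables $\Theta_b,\Phi_b$ are independent and uniform.

Let $\one_u$ and $\one_w$ be the indicators of the events $\{\varepsilon_{<b}=u\}$ and $\{\delta_{>b}=w\}$. They depend only on the variables attached to the ancestors of $u$ and of $w$, respectively. Define
\[
d_b=\frac{i}{\sqrt N}\sin(\Theta_b+\Phi_b),\qquad F=\prod_{b=1}^N(1+d_b)-1.
\]
Then $|F|\le(1+1/N)^{N/2}+1\le3$.

Expand the product and group the terms by their smallest index $b$ and their largest index $b'$. This gives
\begin{equation}\label{eq:F}
F=\sum_{b\le b'}\ \sum_{u\in\U_{b'}}\ \sum_{w\in\W_b}F_{u,w}.
\end{equation}
For $b=b'$,
\[
F_{u,w}=\frac{\one_u\one_w}{2\sqrt N}\big(e^{i(\theta_u+\varphi_w)}-e^{-i(\theta_u+\varphi_w)}\big).
\]
For $b<b'$,
\[
F_{u,w}=\one_u\one_w\,d_b\,d_{b'}\prod_{b<j<b'}(1+d_j).
\]
In the second case, on the support of $\one_u\one_w$ we have $\Theta_{b'}=\theta_u$ and $\Phi_b=\varphi_w$. All the other variables that occur belong to ancestors of $u$ or $w$. Therefore every $F_{u,w}$ is a sum of terms
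\begin{equation}\label{eq:top}
G\,e^{i(\pm\theta_u\pm\varphi_w)},
\end{equation}
where $G$ depends only on the variables of the ancestors of $u$ and $w$. If $b=b'$, the two signs in \eqref{eq:top} agree.

Given a selection rule and a fixed leaf $\ell$, put
\[
Z_\ell=\sum_{b=1}^N\sum_{(u,w)\in\U_b\times\W_b}I_\ell(u,w)\frac{\one_u\one_w}{2\sqrt N}\big(c_+e^{i(\theta_u+\varphi_w)}-c_-e^{-i(\theta_u+\varphi_w)}\big).
\]
Let $F^L$ and $Z_\ell^L$ be the Fej\'er means of $F$ and $Z_\ell$ of order $L$ in all the variables. Then $|F^L|\le3$, and the Fej\'er mean of a term \eqref{eq:top} has the same form.

\begin{lemma}\label{lem:model}
For all sufficiently large $L$,
\[
\P\Big(\max_\ell|Z^L_\ell|\le\frac{c_*\sqrt N}{50}\Big)\le\frac{401}{N}.
\]
\end{lemma}

\begin{proof}
At each point of the torus, take for $\ell$ the random leaf determined by that point. By \eqref{eq:rule}, we then have $Z_\ell=N^{-1/2}\sum_bX_b$, where
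\[
X_b=\tfrac12\one_{\{\sin(\Theta_b-\alpha)>0\}}\one_{\{\cos\Phi_b<0\}}\big(c_+e^{i(\Theta_b+\Phi_b)}-c_-e^{-i(\Theta_b+\Phi_b)}\big).
\]
The $X_b$ are independent and identically distributed, and $|X_b|\le c_*/2$. Since
\[
\E\big[e^{i\Theta_b}\one_{\{\sin(\Theta_b-\alpha)>0\}}\big]=\frac{ie^{i\alpha}}{\pi},\qquad\E\big[e^{i\Phi_b}\one_{\{\cos\Phi_b<0\}}\big]=-\frac1\pi,
\]
we obtain
\[
|\E X_b|=\frac{|c_+e^{i\alpha}+c_-e^{-i\alpha}|}{2\pi^2}\ge\frac{c_*}{20}.
\]
Chebyshev's inequality gives $\max_\ell|Z_\ell|\ge c_*\sqrt N/40$ with probability at least $1-400/N$. Finally, $Z_\ell^L\to Z_\ell$ in $L^1$ for each of the finitely many leaves.
\end{proof}

\subsection{Transference}
Suppose that for each large $S$ we are given vectors $p_u\in\R^{d_1}$ and $q_w\in\R^{d_2}$, and symbols $\mu_\ell$ on $\R^{d_1}\times\R^{d_2}$ that are bounded uniformly in $S$. A \emph{frequency of type} $(u,w,\pm,\pm)$ is a vector
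\begin{equation}\label{eq:type}
\zeta=\Big(\pm p_u+\sum_{u'}k_{u'}p_{u'},\ \pm q_w+\sum_{w'}k_{w'}q_{w'}\Big).
\end{equation}
Here $u'$ and $w'$ run over the ancestors of $u$ and $w$, and the integers $k_{u'},k_{w'}$ do not depend on $S$. Write
\[
\Psi(x_1,x_2)=\big((p_u\cdot x_1)_{u\in\U},\,(q_w\cdot x_2)_{w\in\W}\big).
\]

\begin{lemma}\label{lem:transfer}
Assume that the following hold as $S\to\infty$, for every leaf $\ell$ and every fixed $\eta$.
\begin{enumerate}
\item[(T1)] Each fixed nontrivial integer combination of the $p_u$ tends to infinity in modulus. The same is true of the $q_w$.
\item[(T2)] If $u\in\U_{b'}$, $w\in\W_b$ and $b<b'$, then $\mu_\ell(\zeta+\eta)\to0$ for all $\zeta$ of type $(u,w,\pm,\pm)$.
\item[(T3)] There is a selection rule such that, for $(u,w)\in\U_b\times\W_b$, the value $\mu_\ell(\zeta+\eta)$ tends to $c_+I_\ell(u,w)$ for $\zeta$ of type $(u,w,+,+)$, and to $c_-I_\ell(u,w)$ for $\zeta$ of type $(u,w,-,-)$.
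\end{enumerate}
Fix $L$ as in Lemma \ref{lem:model} and put $g=F^L\circ\Psi$. Let $\chi$ be a Schwartz function and $B$ a ball. Then for all large $S$,
\[
\max_\ell|T_{\mu_\ell}(\chi g)|\ge\frac{c_*\sqrt N}{50}|\chi|-1
\]
on $B$, outside a set of measure at most $402|B|/N$.
\end{lemma}

\begin{proof}
By \eqref{eq:F} and \eqref{eq:top}, $g$ is a finite sum of exponentials with frequencies of the form \eqref{eq:type} and with coefficients independent of $S$. Thus (T2), (T3), \eqref{eq:basic} and dominated convergence give
\begin{equation}\label{eq:approx}
\big\|T_{\mu_\ell}(\chi g)-\chi\cdot(Z_\ell^L\circ\Psi)\big\|_{L^\infty}\to0.
\end{equation}
By (T1) and the Riemann--Lebesgue lemma, the average over $B$ of any nontrivial character composed with $\Psi$ tends to zero. Hence the image under $\Psi$ of normalized Lebesgue measure on $B$ converges weakly to Haar measure on the torus. The exceptional set in Lemma \ref{lem:model} is closed, so for large $S$ its preimage in $B$ has measure at most $402|B|/N$. Combine this with \eqref{eq:approx}.
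\end{proof}

\section{The main estimates}\label{sec:main}

We now prove Proposition \ref{prop:block} by verifying (T1)--(T3). Choose unit vectors $e_1\in\R^{n_1}$ and $e_2\in\R^{n_2}$ with $m(e_1,e_2)\ne0$. For a leaf $(\varepsilon,\delta)$ and for $u\in\U_b$, $w\in\W_b$, put
\begin{align*}
A(\varepsilon)&=\sum_{j=1}^N\varepsilon_j10^{-j},&A_u&=\sum_{j<b}u_j10^{-j},\\
D(\delta)&=\sum_{j=1}^N\delta_j10^{j-N-1},&D_w&=\sum_{j>b}w_j10^{j-N-1}.
\end{align*}
All these numbers are rational, with modulus less than $1/9$. The maps $u\mapsto A_u$ and $w\mapsto D_w$ are injective on $\U_b$ and $\W_b$. If $u=\varepsilon_{<b}$ and $w=\delta_{>b}$, then
\begin{equation}\label{eq:digits}
\big|10^b(A(\varepsilon)-A_u)-\varepsilon_b\big|\le\tfrac19,\qquad\big|10^{N+1-b}(D(\delta)-D_w)-\delta_b\big|\le\tfrac19.
\end{equation}

\subsection{Variable exponent}\label{sec:V}
Let $E_b=10^{N+1-2b}$ for $0\le b\le N$. Let $\kappa=\kappa(S)\in(0,1/S]$ be a small number, to be chosen below. For $u\in\U_b$ and $w\in\W_b$, set
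\[
k_u=\frac{E_0-E_b}{\kappa}+A_u+\sqrt2\cdot10^{-b},\qquad l_w=\frac{E_b}{a_0\kappa(1+\kappa D_w)},
\]
and let
\[
p_u=e^{Sk_u}e_1,\qquad q_w=e^{Sl_w}e_2.
\]
To the leaf $\ell=(\varepsilon,\delta)$ we attach the symbol $\mu_\ell=m_{a,t}$, where
\begin{equation}\label{eq:at}
a=a_0\big(1+\kappa D(\delta)\big),\qquad\log t=S\Big(\frac{E_0}{\kappa}+A(\varepsilon)\Big).
\end{equation}

\emph{The parameters are allowed.} We have $a\in I_0$ and $|a-a_0|\log t\le a_0E_0S$, whatever the value of $\kappa$. For fixed $S$, we have $t\to\infty$ as $\kappa\to0$. Choose $\kappa(S)$ so small that $\omega(t)\ge a_0E_0S$ for all leaves.

\emph{Separation of the frequencies.} As $S\to\infty$ we have $\kappa\to0$, so all the numbers $k_u$ and $l_w$ tend to infinity. The difference between the number attached to a node and that attached to any node of an earlier generation in the same tree tends to $+\infty$. For distinct nodes of the same generation,
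\[
k_u-k_{\tilde u}=A_u-A_{\tilde u},\qquad l_w-l_{\tilde w}=\frac{E_b(D_{\tilde w}-D_w)}{a_0(1+\kappa D_w)(1+\kappa D_{\tilde w})},
\]
and these stay away from zero. This proves (T1). It also shows that, for $\zeta$ of type $(u,w,\pm,\pm)$ and fixed $\eta$,
\begin{equation}\label{eq:lead}
\zeta_1+\eta_1=e^{Sk_u}(\pm e_1+o(1)),\qquad\zeta_2+\eta_2=e^{Sl_w}(\pm e_2+o(1)).
\end{equation}

\emph{Position relative to the cross.} Let $u\in\U_{b'}$ and $w\in\W_b$ with $b\le b'$. By \eqref{eq:at} and \eqref{eq:lead},
\[
\lambda(\zeta+\eta,a,t)=(1+o(1))e^{S\Lambda},\qquad\Lambda=k_u+al_w-\frac{E_0}{\kappa}-A(\varepsilon).
\]
Since
\[
al_w=\frac{E_b}{\kappa}+\frac{E_b(D(\delta)-D_w)}{1+\kappa D_w},
\]
we find that
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{E_b-E_{b'}}{\kappa}+\frac{E_b(D(\delta)-D_w)}{1+\kappa D_w}-(A(\varepsilon)-A_u)+\sqrt2\cdot10^{-b'}.
\end{equation}
If $b<b'$, then $\Lambda\to+\infty$, and (A2) gives (T2).

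If $b=b'$, then $\Lambda$ tends to
\[
\Lambda_\ell(u,w)=E_b(D(\delta)-D_w)-(A(\varepsilon)-A_u)+\sqrt2\cdot10^{-b}.
\]
This number is irrational, hence nonzero. Let $I_\ell(u,w)=1$ if it is negative, and $I_\ell(u,w)=0$ otherwise. By (A1), (A2) and \eqref{eq:lead}, the limits in (T3) hold with
\[
c_+=m(e_1,e_2),\qquad c_-=m(-e_1,-e_2).
\]

It remains to check \eqref{eq:rule}. Let $u=\varepsilon_{<b}$ and $w=\delta_{>b}$. The choice of $E_b$ gives $E_b10^{b-N-1}=10^{-b}$, so the digits $\varepsilon_b$ and $\delta_b$ carry the same weight in $\Lambda_\ell(u,w)$. By \eqref{eq:digits},
\[
\big|10^b\Lambda_\ell(u,w)-(\delta_b-\varepsilon_b+\sqrt2)\big|\le\tfrac29.
\]
The number $\delta_b-\varepsilon_b+\sqrt2$ is less than $-1/2$ when $\varepsilon_b=1$ and $\delta_b=-1$. It exceeds $1$ in the other three cases. This is \eqref{eq:rule}.

Lemma \ref{lem:transfer} now gives (iii) of Proposition \ref{prop:block}, with $c=c_*/50$, for all large $S$. Part (i) holds because $|F^L|\le3$ and $F^L$ does not depend on $S$. Part (ii) follows from \eqref{eq:at} and \eqref{eq:lead} once $S$ is large. This completes the proof in setting (V).

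\begin{remark}
When $n_1=n_2=1$, we may round $p_u$ and $q_w$ to integers and take $\chi=1$ on the torus $\mathbb T^2$. None of the limits above changes. We obtain a continuous function on $\mathbb T^2$, with no spectrum on the axes, whose Fourier sums over the crosses $|k_1||k_2|^{a_i}\le t_i$ diverge almost everywhere.
\end{remark}

\subsection{Fixed exponent}
Denote the variables by $(x_1,x_2,x_1',x_2')$. We apply Lemma \ref{lem:transfer} with $(x_1,x_1')\in\R^{2n_1}$ as the first variable and $(x_2,x_2')\in\R^{2n_2}$ as the second. Let $H=H(S)\ge0$ be a number to be chosen. For $u\in\U_b$ and $w\in\W_b$, set
\begin{align*}
k_u&=H+10b+A_u,&a_0l_w&=10(N+1-b),\\
k_u'&=H+10b,&a_0l_w'&=10(N+1-b)-D_w,
\end{align*}
and let
\[
p_u=(e^{Sk_u}e_1,\,e^{Sk_u'}e_1),\qquad q_w=(e^{Sl_w}e_2,\,e^{Sl'_w}e_2).
\]
To the leaf $\ell=(\varepsilon,\delta)$ we attach $\mu_\ell=m_{a_0,t}\otimes m_{a_0,t'}$, where
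\[
\log t=S\big(H+10(N+1)+A(\varepsilon)\big),\qquad\log t'=S\big(H+10(N+1)-D(\delta)\big).
\]
Then $|\log(t'/t)|\le S$. Choose $H(S)$ so large that $\omega(t)\ge e^S$ for all leaves.

The numbers $k_u$ are distinct, and so are the numbers $l_w'$. They are bounded below by a positive constant, and their differences do not depend on $S$. This gives (T1). In each of the four factors, the frequency of a node dominates those of its ancestors. Thus the analogue of \eqref{eq:lead} holds in every factor.

Let $u\in\U_{b'}$ and $w\in\W_b$ with $b\le b'$. At a frequency of type $(u,w,\pm,\pm)$, shifted by a fixed $\eta$, the values of $\lambda$ for the two symbols are $(1+o(1))e^{S\Lambda}$ and $(1+o(1))e^{S\Lambda'}$, where
\[
\Lambda=10(b'-b)-(A(\varepsilon)-A_u),\qquad\Lambda'=10(b'-b)+(D(\delta)-D_w).
\]
If $b<b'$, both numbers are positive, and (T2) follows from (A2).

If $b=b'$, both are nonzero. Indeed, $10^NA(\varepsilon)$ and $10^ND(\delta)$ are odd integers, while $10^NA_u$ and $10^ND_w$ are even. Let $I_\ell(u,w)=1$ if both $\Lambda$ and $\Lambda'$ are negative, and $I_\ell(u,w)=0$ otherwise. Then the limits in (T3) hold with
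\[
c_+=m(e_1,e_2)^2,\qquad c_-=m(-e_1,-e_2)^2.
\]
For $u=\varepsilon_{<b}$ and $w=\delta_{>b}$, \eqref{eq:digits} shows that $\Lambda<0$ exactly when $\varepsilon_b=1$, and that $\Lambda'<0$ exactly when $\delta_b=-1$. This is \eqref{eq:rule}.

Lemma \ref{lem:transfer} gives (iii), and (i) and (ii) follow as in Section \ref{sec:V}. The proof of Proposition \ref{prop:block} is complete.

\subsection{Bounded aperture}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $h(v)=\sigma(e^v)$. Then $|h'(v)|+|h''(v)|\lesssim e^{-|v|}$, and $h(v)=0$ for $v\ge v_0$, say. Write $\tau=\log t$ and $a=a_0+s/\tau$, with
\[
|s|\le C_1,\qquad\tau\ge\tau_0:=\max(1,v_0,2C_1/a_0).
\]
For $\xi$ in the support of $\widehat f$, put $y=\log(|\xi_1||\xi_2|^{a_0})$ and $z=\log|\xi_2|$, so that $0\le z\le y/a_0$. The symbol of $T_{a,t}-T_{a_0,t}$ is
\[
G(\tau,s)=h(y-\tau+sz/\tau)-h(y-\tau).
\]
We have $|sz/\tau|\le y/2$. If $y>4\tau$, both arguments of $h$ exceed $v_0$, so $G$ and its derivatives vanish. If $y\le4\tau$, then $z/\tau\le4/a_0$. In both cases,
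\[
|G|+|\partial_\tau G|+|\partial_sG|+|\partial_\tau\partial_sG|\lesssim e^{-|y-\tau|}.
\]
Let $\Sigma=[\tau_0,\infty)\times[-C_1,C_1]$. The one-dimensional Sobolev inequality, applied in each variable, gives
\[
\sup_\Sigma|\Xi|^2\lesssim\iint_\Sigma\big(|\Xi|^2+|\partial_\tau\Xi|^2+|\partial_s\Xi|^2+|\partial_\tau\partial_s\Xi|^2\big)\,d\tau\,ds
\]
for smooth $\Xi$. Apply this to $\Xi(\tau,s)=(T_{a,t}f-T_{a_0,t}f)(x)$, integrate in $x$, and use Plancherel's theorem. The result is at most a constant times
\[
\int|\widehat f(\xi)|^2\int_{\tau_0}^\infty e^{-2|y-\tau|}\,d\tau\,d\xi\lesssim\|f\|_{L^2}^2.\qedhere
\]
\end{proof}

\end{document}
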